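\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{teor}{Theorem}[section]
\newtheorem{cor}[teor]{Corollary}
\newtheorem{lem}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\kb}{\bar k}
\newcommand{\mm}{\mathcal M}
\newcommand{\oo}{\mathcal O}
\newcommand{\eps}{\epsilon}
\newcommand{\Hn}{H_{\mathrm{nil}}}
\newcommand{\He}{H_{\mathrm{bij}}}
\newcommand{\case}[1]{\medskip\noindent\textbf{#1}}
\renewcommand\arraystretch{1.3}

\title{Curves of genus four over finite fields of characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

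\begin{abstract}
Let $k=\F_q$ be a finite field of characteristic two. We classify the
non-hyperelliptic curves of genus four over $k$ and read their Newton polygons
from their equations. For each of the eight Newton polygons we obtain closed
formulas for the number of $k$-isomorphism classes of curves and for the number
of $k$-rational points of the corresponding stratum of the moduli space $\mm_4$.
All the strata are irreducible, and the supersingular locus has $q^3$ points.
\end{abstract}

\section*{Introduction}

Few exact results are available on the number of curves over a finite field
with a given Newton polygon. Nart and Ritzenthaler \cite{nr} solved the problem
for genus three in characteristic two. They applied descent to Wall's models of
plane quartics \cite{wa}, and counted both the isomorphism classes and the
rational points of each Newton stratum of $\mm_3$. To our knowledge no complete
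count of this kind exists in higher genus; see the survey \cite[\S15]{vdg}.

In genus four, Bergstr\"om, Faber and Payne \cite[Theorem 1.5]{bfp} proved that
\begin{equation}\label{bfp}
|\mm_4(\F_q)|=q^9+q^8+q^7-q^6\qquad\text{for every prime power }q.
\end{equation}
Xarles \cite{xa} listed by computer all the curves over $\F_2$.
Dragutinovi\'c \cite{dr} showed that in characteristic two the supersingular
locus has pure dimension three and the other Newton strata of 2-rank zero have
the expected dimension.

In this paper we extend the counting theorems of \cite{nr} to genus four, over
every finite field $k=\F_q$ of characteristic two. There are eight Newton
polygons. Three are determined by the 2-rank $r=4,3,2$. The other five will be
denoted by pairs $(r,\lambda)$, where $\lambda$ is the least positive slope;
thus $(0,1/2)$ means supersingular. We prove that the number of $k$-isomorphism
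classes of non-hyperelliptic curves is
$$
q^9+q^8+q^5-2q^4+2q^3-q^2-3q+6+[4q^3-6]_3+[4q+8]_5,
$$
and we distribute them among the eight polygons. Here and below, $[a]_n$ stands
for $a$ if $q\equiv1\pmod n$ and for $0$ otherwise.

In Section \ref{sec:1} we describe a curve on a non-singular quadric by a
quadratic form together with a semilinear operator, which turns out to be its
Hasse--Witt operator. That the Hasse--Witt matrix of such a curve is a
rearrangement of the coefficients of its equation is visible in the formulas of
St\"ohr and Voloch \cite{sv}, used in \cite[\S5]{dr}. In intrinsic form this
fact gives a very simple non-singularity condition, and descent can then be
carried out as in \cite{nr}. Section \ref{sec:2} treats the curves on a cone.
For $r\le1$ the Hasse--Witt operator does not determine the Newton polygon, and
in Section \ref{sec:3} we find equations for the strata by computing Frobenius
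on $H^1(C,W_2\oo_C)$.

In Section \ref{sec:4} we collect the results and add the hyperelliptic curves.
The mass of the ordinary stratum is deduced from \eqref{bfp} by subtraction;
the other masses are computed directly. The numbers of $k$-rational points of
the strata are:

\begin{center}
\begin{tabular}{c|l}
ordinary&$q^9-2q^6+q^5+q^3-q^2$\\
2-rank three&$q^8-q^6-2q^5+3q^4-2q^3+q^2$\\
2-rank two&$q^7+q^6-q^5-4q^4+3q^3$\\
$(1,1/3)$&$q^6-q^4$\\
$(1,1/2)$&$q^5+q^4-3q^3+q^2$\\
$(0,1/4)$&$q^5$\\
$(0,1/3)$&$q^4-q^2$\\
supersingular&$q^3$
\end{tabular}
\end{center}

\section{Curves on a non-singular quadric}\label{sec:1}

The \emph{mass} of a family of objects defined over $k$ is the sum of
$1/|\Aut_k|$ over its $k$-isomorphism classes. The mass of a stratum of $\mm_4$
is its number of $k$-rational points in the coarse moduli space
\cite[Proposition 1.3]{bfp}. The number of $k$-isomorphism classes of curves is
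the mass of the pairs $(C,\sigma)$ with $\sigma\in\Aut_k(C)$. We therefore
compute first the mass of the curves, and then the \emph{contribution} of the
pairs with $\sigma\ne1$.

Let $\eps=\pm1$ be congruent to $q$ modulo 3. For
$h=T^n+h_1T^{n-1}+\dots+h_n\in k[T]$ put $\mathrm u(h)=|(k[T]/h)^*|$ and
$\sgn(h)=(-1)^n\mu(h)$, where $\mu$ is the M\"obius function. If $h$ is
separable, $\sgn(h)$ is the sign of Frobenius on its roots. The orderings of
the roots of any $h$ form $1+\sgn(h)$ Frobenius-stable orbits under $A_n$. The
differences of the roots of a quartic $T^4+aT^2+bT+c$ with $b\ne0$ are the
roots of $T^3+aT+b$, so that
\begin{equation}\label{resolvent}
\sgn(T^4+aT^2+bT+c)=\sgn(T^3+aT+b).
\end{equation}

\begin{lem}\label{pol}
\begin{enumerate}
\item[(a)] The sum of $\sgn(h)$ over the cubics with $h_3\ne0$ and given $h_1$
is $1$ if $h_1\ne0$, and $0$ if $h_1=0$.
\item[(b)] For $n=3,5$, the sum of $\sgn(h)$ over the $h$ with $h_1=0$,
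$h_2h_n\ne0$ is $-\eps(q-1)$.
\item[(c)] The sum of $\mathrm u(h)$ over the separable $h$ is $q^2(q-1)^2$ for
$n=2$, and $q^2(q-1)^2(q^2+1)$ for $n=3$.
\item[(d)] A product $A$ of $j$ finite extensions of $k$ has
$(|A^*|-(-1)^j)/q$ units of any given non-zero trace, and
$(|A^*|+(-1)^j(q-1))/q$ units of trace zero.
\end{enumerate}
\end{lem}

\begin{proof}
Part (c) follows by listing the factorization types, and (d) by orthogonality
of additive characters.

Let $\psi$ be a character of the group of classes $1+h_1T+h_2T^2$ modulo $T^3$.
The series $L(z)=\sum_h\psi(h)z^{\deg h}$ equals $(1-qz)^{-1}$ if $\psi=1$, and
$1$ if $\psi\ne1$ depends only on $h_1$. For the other $q^2-q$ characters it
equals $1-\alpha_\psi z$, where $-\alpha_\psi=\sum_a\psi(1+aT)$ is a Gauss sum
of absolute value $\sqrt q$. The sum of $\mu(h)\psi(h)$ over the $h$ of degree
$n$ with $h_n\ne0$ is the coefficient of $z^n$ in $1/((1-z)L(z))$. It is
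respectively $1-q$, $1$, and $1+\alpha_\psi+\dots+\alpha_\psi^n$. This gives
(a), and shows that the sum of $\mu(h)$ over $h_1=0$, $h_n\ne0$ vanishes. Since
$\sgn(T^3+c)=\eps$ for $c\ne0$, we get (b) for $n=3$.

For $n=5$ it now suffices to see that
$\sum_\psi(\alpha_\psi^4+\alpha_\psi^5)=0$. By \eqref{resolvent},
$$\sum_\psi\alpha_\psi^4=q^2\sum_{b,c}\mu(T^4+bT+c)=\eps q^2(q^2-q).$$
Comparing absolute values, $\alpha_\psi^4=\eps q^2$ for every $\psi$. Finally
$\sum_\psi\alpha_\psi=-(q^2-q)$ by orthogonality.
\end{proof}

\subsection{Models and descent data}

Let $H=k^4$. Let $Q$ be a quadratic form on $H$ whose polar form $B$ is
non-degenerate, and let $\phi\colon H\to H$ be additive with
$\phi(tv)=t^2\phi(v)$. We say that $Q$ is \emph{admissible} for $\phi$ if
$Q(v)\ne0$ for every non-zero $v\in H\otimes\kb$ with $\phi v\in\kb v$.
Consider the subscheme of $\PP^3$
$$
C_{\phi,Q}\colon\qquad Q(v)=0,\qquad G(v):=B(v,\phi v)=0.
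$$

\begin{prop}\label{models}
The curves $C_{\phi,Q}$ with $Q$ admissible are exactly the non-singular
canonical curves of genus four over $k$ that lie on a non-singular quadric. The
$k$-isomorphisms $C_{\phi,Q}\to C_{\phi',Q'}$ are in bijection with the
$g\in\GL(H)$ such that $g\phi=\phi'g$ and $Q'\circ g\in k^*Q$. Over $\kb$, the
operator $\phi$ is isomorphic to Frobenius on $H^1(C_{\phi,Q},\oo)$.
\end{prop}

\begin{proof}
In symplectic coordinates we have
\begin{equation}\label{sympl}
Q=S+xy+zw,\qquad G=y\phi_x+x\phi_y+w\phi_z+z\phi_w,
\end{equation}
where $S$ and the coordinates $\phi_x,\dots,\phi_w$ of $\phi$ are linear forms
in $x^2,y^2,z^2,w^2$. The cubic $G$ has no squarefree monomial, while every
non-zero cubic multiple of $Q$ has one. Hence $\phi\mapsto G \bmod Q$ is
injective, and it is bijective because both spaces have dimension 16.

The differentials of $Q$ and $G$ at $v$ are $B(\cdot,v)$ and $B(\cdot,\phi v)$.
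They are dependent iff $\phi v\in\kb v$, and in that case $G(v)=0$. This proves
the first assertion.

Isomorphisms of canonical curves are projective, and the curve determines $Q$
and $\phi$ up to scalars. A homothety $t$ conjugates $\phi$ to $t^{-1}\phi$, so
each isomorphism has exactly one linear representative taking $\phi$ to
$\phi'$. The last assertion is formula \eqref{witt} below, read modulo $V$.
\end{proof}

Write $H=\He\oplus\Hn$, with $\phi$ bijective on $\He$ and nilpotent on $\Hn$.
Then $\dim\He$ is the 2-rank $r$; put $m=4-r$. The fixed vectors of $\phi$ in
$H\otimes\kb$ form a group $L\simeq\F_2^r$. Admissibility means that $Q$ has no
non-trivial zero on $L$ or on $\ker\phi\otimes\kb$. In particular
$\dim\ker\phi\le1$. So we can choose a basis $e_1,\dots,e_r$ of $L$, and a
$k$-basis of $\Hn$ on which $\phi$ acts by
$$e_{r+1}\mapsto\dots\mapsto e_4\mapsto0.$$
In these coordinates we write
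$$
Q=\sum_{i\le j}a_{ij}x_ix_j,\qquad
\Pf=a_{12}a_{34}+a_{13}a_{24}+a_{14}a_{23}\ne0.
$$

The automorphism group of $\phi$ is $\Gamma_r\times U_m$, where
$\Gamma_r=\GL_r(\F_2)$ and $U_m$ consists of the maps that commute with $\phi$
and send $e_{r+1}$ to $te_{r+1}+u_1e_{r+2}+\cdots$, with $t\ne0$. For $m\ge1$
we have $|U_m(k)|=(q-1)q^{m-1}$. The $k$-forms of $\He$ are given by the
element $\gamma\in\Gamma_r$ through which Frobenius acts on $L$.

Consequently the mass of the curves of 2-rank $r$ is the average over $\gamma$
of the number of admissible $\gamma$-twisted forms $Q$ up to scalars, divided
by $|U_m(k)|$. This average is also the number of Frobenius-stable
$\Gamma_r$-orbits of admissible forms up to scalars. The contribution of a
conjugacy class of elements $\sigma\in\Gamma_r\times U_m(k)$ is computed in the
same way, using the forms fixed by $\sigma$ up to scalars and the centralizer
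of $\sigma$.

\subsection{Masses}

A non-degenerate $B$ is obtained by choosing $(a_{14},a_{24},a_{34})\ne0$, and
then $(a_{12},a_{13},a_{23})$ in $q^2(q-1)$ ways. So there are
$\nu:=q^2(q-1)(q^3-1)$ such forms over $k$.

\begin{prop}\label{massq}
The curves on a non-singular quadric with 2-rank $0,1,2,3$ have mass
$q^2(q^3-1)$, $\nu$, $q\nu$, $q^2\nu$, respectively.
\end{prop}

\begin{proof}
Normalize $a_{44}=1$. For $r=0$ there are $q^3\nu$ admissible forms, and for
$r=1$ there are $(q-1)q^2\nu$.

For $r=2$, the restriction of $Q$ to $\He$ is given by its three values on
$L\setminus0$, whose sum is $a_{12}$. Its orbits correspond to the cubics $h$
with $h_3\ne0$, and there are $q(q-1)$ of them for each value of $a_{12}$. The
number of non-degenerate extensions depends only on $a_{12}$, and $a_{33}$ is
free. We get $q^2(q-1)\nu$ orbits.

For $r=3$, the restriction is given by seven non-zero values with sum zero.
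The elements of $\Gamma_3$ act on $L\setminus0$ with cycle types $1^7$,
$1^32^2$, $1\,3^2$, $1\,2\,4$, $7$. The number of cycles is always odd, and the
average of $|A^*|$ over the corresponding algebras $A$ is
\begin{multline*}
\tfrac1{168}(q-1)^7+\tfrac18(q-1)^3(q^2-1)^2+\tfrac13(q-1)(q^3-1)^2\\
+\tfrac14(q-1)(q^2-1)(q^4-1)+\tfrac27(q^7-1)=q^7-q^6+q-1.
\end{multline*}
By Lemma \ref{pol}(d) there are $q^6-q^5$ orbits. Those with zero polar form
are the injective additive maps $L\to\kb$. They correspond to the $q^2(q-1)$
monic separable additive polynomials of degree 8, and they have no
non-degenerate extension. Each of the remaining $\nu$ orbits has $q^2(q-1)$
such extensions.

In each case it remains to divide by $|U_m(k)|$.
\end{proof}

\subsection{Automorphisms}

We call an involution $\sigma$ a \emph{reflection} if $\sigma+1$ has rank one.

\begin{prop}\label{autq}
The contributions of the non-trivial automorphisms are:
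\begin{center}\small
\begin{tabular}{l|ccccc}
&$r=4$&$r=3$&$r=2$&$r=1$&$r=0$\\\hline
reflection in $\Gamma_r$&$q^3(q-1)^3-q+2$&$q^2(q-1)^3$&$q^2(q-1)^2$&&\\
reflection in $U_m$&&&$q^3(q-1)^2$&$q^2(q-1)^2$&$q^2(q-1)$\\
other involutions&$q(q-1)^2(q^2+1)$&&$q(q-1)^3$&&$q^2(q-1)$\\
order 3, $\ker(\sigma+1)\ne0$&$(q-1)^3$&$(q-1)(q-2)$&$q-1$&&\\
order 6&$(q-2)^2$&&$q-1$&&\\
order 3, $\ker(\sigma+1)=0$&$q^3-q^2-\eps$&&&&\\
order 5&$q-1-\eps$&&&&
\end{tabular}
\end{center}
A reflection in $U_m$ exists iff $m\ge2$ and $a_{i4}=0$ for all $i\ne r+1,4$.
For $r=0$, an involution that is not a reflection exists iff
\begin{equation}\label{ss}
a_{34}=0,\qquad a_{44}a_{24}\Pf^2=(a_{44}a_{23}^2+a_{33}a_{24}^2)^2.
\end{equation}
Each of these two automorphisms is unique when it exists.
\end{prop}

\begin{proof}
Let $Q\circ\sigma=\chi Q$. Comparing Pfaffians gives $\det\sigma=\chi^2$, so
$\chi=1$ if $r=4$. If $r<4$, then $\chi=t^{2^m}$ and $\det\sigma=t^{2^m-1}$,
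whence $t^{2^m+1}=1$. For $r\ge1$, the product of the values of $Q$ on
$L\setminus0$ gives $\chi^{2^r-1}=1$, and so $t=1$. For $r=0$ we have
$t^{17}=1$, and $\chi/t=t^{15}$ must be one of the eigenvalues $t,t^2,t^4,t^8$;
again $t=1$. Thus $\sigma$ preserves $Q$ and is unipotent on $\Hn$.

A symplectic element of order 4 has a single Jordan block. The image of
$(\sigma+1)^3$ is then a $\phi$-stable line. For $v'=v+\sigma v$ we have
$$Q((\sigma+1)^3v)=B(v',\sigma^2v')=B(v,\sigma v)+B(v,\sigma^3v)=0,$$
which contradicts admissibility. The elements of order 7 or 15 of $\Gamma_r$
are not symplectic, since their eigenvalues are not stable under inversion.
Also, $\Gamma_4$ has no element of order 10. So $\sigma$ has order 2, 3, 5 or 6.

\case{Reflections.} The map $v\mapsto v+\xi(v)e$ preserves $Q$ iff
$B(\cdot,e)=Q(e)\xi$. In $U_m$ we have $e=e_4$ and $\xi\in k^*x_{r+1}$, which
gives the stated condition. Repeating the count of Proposition \ref{massq}
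with this condition gives the second row.

In $\Gamma_r$ we may take $e=e_2$, $\xi=x_1$ and
$$Q=x_2^2+x_1x_2+Q'(x_1,x_3,x_4),\qquad \Pf=a_{34}.$$
For $r=2$ the conditions are $a_{11}a_{34}a_{44}\ne0$, and we get
$q^3(q-1)^3/|U_2(k)|$.

For $r=3$, the data are $\alpha=Q(e_3)\ne0,1$, the non-zero values $Q(e_1)$ and
$Q(e_1+e_3)$, the non-zero coefficients $a_{34},a_{44}$, and an arbitrary
$a_{14}$. The centralizer in $\Gamma_3$ acts by $\alpha\mapsto\alpha+1$ and,
independently, by exchanging the two values and translating $a_{14}$. We get
$(q-1)\cdot q(q-1)\cdot(q-1)^2q/|U_1(k)|$.

For $r=4$, the form $Q'$ is given by its values $\alpha_1,\alpha_2,\alpha_3$ at
the $\F_2$-points with $x_1=0$, and $\beta_1,\dots,\beta_4$ at those with
$x_1=1$. The conditions are
$$\alpha_i\ne0,1,\qquad\beta_j\ne0,\qquad s:=\sum\alpha_i=\sum\beta_j\ne0.$$
The centralizer acts by adding 1 to two of the $\alpha_i$, and through $S_4$,
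which permutes the $\beta_j$ and acts on the $\alpha_i$ through $S_3$. The
quotient by the first operations has coordinates $s$, $\beta_j$ and
$\alpha_i^2+\alpha_i$. The latter are the roots of a cubic $h$ with
$h_1=s^2+s$, $h_3\ne0$. The average of $|A^*|$ over the coset of
$\pi\in S_4$ modulo the four-group is $q^4-q^3-(q-1)\sgn\pi$. By Lemma
\ref{pol}(d), the average number of twisted $\beta$ with sum $s$ is therefore
$q^3-q^2-\sgn\pi$. By Lemma \ref{pol}(a) the contribution is
$$\sum_{s,h}(q^3-q^2-\sgn h)=q(q-1)^2(q^3-q^2)-(q-2).$$

\case{Other involutions.} Now $\sigma+1$ has rank two and square zero, so $r$
is even. For $r=2,4$ there is one conjugacy class, that of
$v\mapsto v+x_1e_2+x_3e_4$. The invariant forms are those with
$$a_{24}=0,\quad a_{12}=a_{22},\quad a_{34}=a_{44},\quad a_{23}=a_{14},$$
and they have $\Pf=a_{22}a_{44}+a_{14}^2$.

For $r=2$ the conditions are $a_{11}a_{22}a_{44}\Pf\ne0$. The group $\Gamma_2$
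contributes only a translation of the free coefficient $a_{13}$, and the
centralizer in $U_2(k)$ has order $q$. We get $q^2(q-1)^4/(q(q-1))$.

For $r=4$ put $(d_1,d_2,d_3)=(a_{14}+a_{44},\,a_{14}+a_{22},\,a_{14})$. On the
non-zero vectors of $(\sigma+1)L$ the values of $Q$ are the $d_i+d_j$. On the
three other cosets they are pairs $\{\alpha_i,\alpha_i+d_i\}$, where the
$\alpha_i$ are free. Moreover $\Pf=d_1d_2+d_1d_3+d_2d_3$. The centralizer acts
on the three pairs through $C_2^3\rtimes S_3$. So an orbit amounts to a
separable cubic $h$ with roots $d_i$ and $h_2\ne0$, together with a unit of
$k[T]/h$, whose values are the $\alpha_i(\alpha_i+d_i)$. Translation by $c$
adds $c^2$ to $h_2$. Hence Lemma \ref{pol}(c) gives $q(q-1)^3(q^2+1)$ orbits,
to be divided by $q-1$.

For $r=0$ we have
$(\sigma+1)v=\lambda x_1e_3+(\lambda'x_1+\lambda^2x_2)e_4$ with $\lambda\ne0$.
Taking $a_{44}=1$, the invariance of $Q$ reads
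$$a_{34}=0,\quad a_{24}=\lambda^2,\quad\lambda'=a_{14}+a_{23}/\lambda,\quad
\lambda\Pf=a_{23}^2+a_{33}a_{24}^2.$$
This is solvable, and then uniquely, iff \eqref{ss} holds; note that \eqref{ss}
and $\Pf\ne0$ force $a_{24}\ne0$. Since \eqref{ss} determines $a_{33}$ from the
other coefficients, the mass is
$q(q-1)\cdot q^2(q-1)\cdot q^2/|U_4(k)|=q^2(q-1)$.

\case{Order 3 with a fixed plane.} We may write
$Q=x_1^2+x_1x_2+x_2^2+Q'(x_3,x_4)$. The conditions are that $a_{34}\ne0$, that
$Q'\ne0,1$ on the non-zero vectors of $L$ fixed by $\sigma$, and that
$a_{44}\ne0$. For $r=4$ the orbits are the cubics $h$ with
$h(0)h(1)h_1\ne0$. For $r=3,2$ we get $(q-2)(q-1)^2/|U_1(k)|$ and
$q(q-1)^2/|U_2(k)|$.

An element of order 6 whose square is of this kind is obtained by adding an
involution of the fixed plane. For $r=4$ the values of $Q'$ are then
$\alpha,\alpha,\beta$, with $\alpha,\beta\ne0,1$. For $r=3$ there is no such
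involution. For $r=2$ there is exactly one, the reflection in $U_2$.

\case{Orders 3 and 5 without fixed vectors.} Here $r=4$, and there is one
conjugacy class of each order. Let $\omega$ be a primitive cube root of unity.

For order 3 we have $L=\F_4^2$, and in eigencoordinates
$Q=\alpha x\bar x+\beta y\bar y+\kappa x\bar y+\kappa'\bar xy$. Its values on
$\PP^1(\F_4)$ are $\alpha$, $\beta$ and
$\alpha+\beta+\kappa\omega^i+\kappa'\omega^{-i}$. They are arbitrary subject to
having sum zero. They are the roots of a quintic $h$ with $h_1=0$ and
$h_2=\alpha\beta+\kappa\kappa'$, which is the Pfaffian. The centralizer
$\GL_2(\F_4)$ acts through $A_5$. By Lemma \ref{pol}(b) there are
$q^2(q-1)^2-\eps(q-1)$ orbits. An element of order 6 with such a square would
permute the five values with cycle type $1\,2^2$. The fixed value would then be
zero, so there is no such element.

For order 5 we have $L=\F_{16}$, and $Q$ takes the values
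$\alpha x^5+\beta x^{10}$, with Pfaffian $\alpha\beta$. These are the roots of
a cubic with $h_1=0$, $h_2=\alpha\beta$, and the centralizer $\F_{16}^*$ acts
through $A_3$. By Lemma \ref{pol}(b) there are $(q-1)^2-\eps(q-1)$ orbits.

In both cases we divide by $q-1$.
\end{proof}

\section{Curves on a cone}\label{sec:2}

The remaining non-hyperelliptic curves lie on the cone $\PP(1,1,2)$ and avoid
its vertex. Since 3 is invertible, they have equations
$$
w^3+Pw+R=0,\qquad P=\sum_{i=0}^4P_it^i,\quad R=\sum_{i=0}^6R_it^i,
$$
where $P,R$ are regarded as binary forms of degrees $4,6$. The
$k$-isomorphisms are given by $\SL_2(k)\times k^*$, the second factor scaling
$w$. The derivatives $P'$ and $R'$ are covariant forms of degrees $2,4$. The
curve is non-singular iff $R$ is coprime to the octic form
$\Delta=P'^2P+R'^2$. We speak of \emph{family I} if $P'\ne0$, and of
\emph{family II} if $P'=0$.

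Index a basis $e_0,e_1,e_2,e_3$ of $H^1(C,\oo)$ by the exponents $u$ of the
monomials $tw^2,tw,t^2w,t^3w$. If $f_u$ denote the coefficients of the
equation, Frobenius is $\phi e_u=\sum_vf_{2u-v}e_v$; see \eqref{witt}.

\begin{prop}\label{cone}
Family I has no curves of 2-rank $0$, and family II has none of 2-rank $3$ or
$4$. The non-ordinary masses, and the contributions of the non-trivial
automorphisms, are:
\begin{center}
\begin{tabular}{cc|l|l}
family&$r$&mass&contribution\\\hline
I&4&&$q^3(q-1)^2$\\
I&3&$q^5(q-1)^2$&$[2(q-1)^3]_3$\\
I&2&$q^4(q-1)^2$&$0$\\
I&1&$q^4(q-1)$&$[2q(q-1)]_3$\\\hline
II&2&$q^6-q^5$&$(q^3+q)(q-1)+[2q(q-1)(q+2)]_3$\\
II&1&$q^5-q^4$&$0$\\
II&0&$q^4$&$[2q^2]_3+[4q+8]_5$
\end{tabular}
\end{center}
\end{prop}

\begin{proof}
\textbf{Family I.} We can take $P'=1$. The remaining isomorphisms are the
$q(q-1)$ maps $(t,w)\mapsto(\lambda^2t+c,\lambda w)$, and
$$
\Delta=R_5^2t^8+(P_4+R_3^2)t^4+P_2t^2+t+(P_0+R_1^2).
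$$
The space $\langle e_0,e_2,e_3\rangle$ has basis $e_0,\phi e_0,\phi^2e_0$, and
$$\phi^3e_0=P_2^2\phi^2e_0+(P_4+R_3^2)\phi e_0+R_5e_0.$$
Modulo this space, $\phi e_1=e_1$. Hence the polynomial $\Delta$ has degree
$d=2^{r-1}$.

For $r\le3$ we have $R_5=0$ and $R_6\ne0$, and we may use $\Delta$ as a
parameter in place of $P$. There are $(q-1)q^{5-d}\mathrm u(\Delta)$ choices of
$R$. So the mass is $q^4\sum_\Delta\mathrm u(\Delta)q^{-d}$. This sum is $q-1$
for $d=1$, and $(q-1)^2$ for $d=2$. For $d=4$, make $\Delta$ monic, so that
$\Delta=t^4+at^2+bt+c$ with $b\ne0$, and use
$$\mathrm u(\Delta)q^{-4}=\sum_{D\mid\Delta}\mu(D)q^{-\deg D}.$$
A separable $D$ of degree $0,1,2,3$ divides respectively $q^2(q-1)$, $q(q-1)$,
$q-1$, $1$ of these quartics, and $\sum\mu(D)=0$ in degrees 2 and 3. The terms
$D=\Delta$ add up to zero by \eqref{resolvent} and Lemma \ref{pol}(a). The sum
is therefore $q(q-1)^2$.

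The translations form one conjugacy class, with centralizer of order $q$. If
$t\mapsto t+1$ is an automorphism, then $P,R,\Delta$ are polynomials in
$\tau=t^2+t$, and $R_6=R_5$. Non-singularity at infinity forces $R_5\ne0$, so
$r=4$. Made monic, $\Delta$ runs over the quartics above in the variable
$\tau$, and it determines the leading coefficient of the cubic $R$. The number
of $R$ coprime to $\Delta$ is
$\sum_{D\mid\Delta,\,\deg D\le3}\mu(D)q^{3-\deg D}$. By the same computation
there are $q^4(q-1)^2$ invariant equations.

Any other automorphism is conjugate to $(t,w)\mapsto(\lambda^2t,\lambda w)$,
with centralizer $k^*$. Invariance gives $P_0=R_1=0$. Hence $R_0\ne0$ and
$\lambda^3=1$, so that
\begin{equation}\label{mu3}
R=R_0+R_3t^3+R_6t^6,\qquad\Delta=t+ct^4,\qquad R_0R_6\ne0.
\end{equation}
There are $(q-1)^4$ non-singular equations with $c\ne0$, and $q(q-1)^2$ with
$c=0$. There are $[2]_3$ values of $\lambda$.

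\case{Family II.} Now $P=A^2$ with $A=A_0+A_1t+A_2t^2$, and $w\mapsto w+A$
gives the model $w^3+Aw^2+R$. It is non-singular iff $R$ is squarefree. We have
$$\phi e_0=e_2+A_1e_0,\qquad\phi e_i=R_{2i-1}e_0\quad(i=1,2,3).$$
So $r=2$ if $R_3\ne0$, $r=1$ if $R_3=0\ne A_1$, and $r=0$ otherwise. There are
$q^4(q-1)(q^2-1)$ squarefree sextic forms, of mass $q^3$. If $R_3=0$, then $R'$
is a fourth power and we can take $R'=1$; the condition becomes $R_6\ne0$. So
these sextics have mass $q^2$. This gives the three masses.

A pair $(g,\lambda)$ is an automorphism iff $A\circ g=\lambda A$ and
$R\circ g=\lambda^3R$. If $g=1$, then $A=0$ and $\lambda^3=1$. This contributes
$[2(q^3-q^2)]_3$ for $r=2$ and $[2q^2]_3$ for $r=0$.

If $g$ is $t\mapsto t+1$, the centralizer has order $q(q-1)$, and $R$ is one of
the $q^2(q-1)^2$ separable cubics in $\tau$. Here $r=2$. There are $q^2$
choices of $A$ for $\lambda=1$, and one for each of the $[2]_3$ other possible
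values of $\lambda$. The contribution is $q^3(q-1)+[2q(q-1)]_3$.

Otherwise $g$ is diagonalizable over $\kb$. It multiplies $R_i$ by
$\theta^{i-3}$ and $A_i$ by $\theta^{i-1}$, for some $\theta\ne1$. A squarefree
$R$ involves one of $R_0,R_1$ and one of $R_5,R_6$, so $\theta$ has order 3
or 5.

Order 3 gives one class in $\SL_2(k)$, with centralizer of order $q-\eps$. Then
$R=R_0+R_3t^3+R_6t^6$ with $R_0R_3R_6\ne0$, which gives $(q-1)^2(q-\eps)$ forms
over $k$, all with $r=2$. For each $\lambda\in k$ with $\lambda^3=1$ there are
$q$ choices of $A$. The contribution is $q(q-1)+[2q(q-1)]_3$.

For order 5 we may assume $R=R_1t+R_6t^6$. Then $\theta^3=\lambda^3\in k$, so
$q\equiv1\pmod{15}$. For each of the four values of $\theta$ there are
$(q-1)^2$ forms $R$, and the centralizer has order $(q-1)^2$. We have
$A=A_2t^2$ if $\lambda=\theta$, and $A=0$ for the other two values of
$\lambda$. This contributes $4(q+2)$, with $r=0$.
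\end{proof}

\section{Stratification by the Newton polygon}\label{sec:3}

In this section we work over $\kb$. We write $H=H^1(C,\oo)=\He\oplus\Hn$, and
$\phi$ for Frobenius on $H$.

\subsection{A criterion for the first slope}

Let $M$ be the summand of $H^1(C,W\oo)$ on which $F$ is topologically
nilpotent. It is a Dieudonn\'e module of rank $2m$. Its slopes are the slopes
of the Jacobian that lie strictly between 0 and 1, and $M/VM=\Hn$. If
$\phi^n\Hn=0$, the operator $V^{-1}F^n$ preserves $M$. It induces an operator
$\gamma_n$ on $\Hn$, which commutes with $\phi$. The next lemma is a variant of
Oort's Cayley--Hamilton method \cite{oo1}.

\begin{lem}\label{slope}
\begin{enumerate}
\item[(a)] If $\phi^n\Hn=0$, then $1/(n+1)$ is a slope iff $\gamma_n$ is not
nilpotent. This condition depends only on $M/2M$.
\item[(b)] Suppose that $m=3$ or $4$ and that $v,\phi v,\dots,\phi^{m-1}v$ is a
basis of $\Hn$. Write $\gamma_m(v)=\sum_{i\ge0} b_i\phi^iv$. Then $1/m$ is a
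slope iff $b_1\ne0$. If $m=4$ and $b_1=0$, then $1/3$ is a slope iff $b_2\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $\Psi=V^{-1}F^n=2^{-1}F^{n+1}$ preserves a lattice $N$ stable
under $F$ and $V$. Then $1/(n+1)$ is a slope iff $\Psi$ is not topologically
nilpotent, that is, iff it is not nilpotent on $\bar N=N/(FN+VN)$. For $N=M$
the action on $\bar N$ is determined by $M/2M$. This gives (a).

In (b) we have $b_0=0$, because $1/(m+1)$ cannot be a slope of a symmetric
polygon of height $2m$. Assume that $b_0=\dots=b_{i-1}=0$, with $1\le i\le m/2$.
Then $\Psi=V^{-1}F^{m-i}$ preserves $N=F^iM+VM$. If $e$ lifts $v$, the space
$\bar N$ is spanned by $F^ie$ and $Ve$, and $F^ie$ is not a multiple of $Ve$ in
it. In $\bar N$ we have
$$\Psi(F^ie)\in b_iF^ie+\kb\,Ve,\qquad\Psi(Ve)=F^{m-i}e.$$
If $2i<m$, then $\Psi(Ve)=0$, and $\Psi$ is nilpotent iff $b_i=0$. If $m=4$ and
$i=2$, then $\Psi$ is not onto $\bar N$, for otherwise all slopes would be
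$1/3$. Its image is therefore the line spanned by $F^2e$, and again $\Psi$ is
nilpotent iff $b_2=0$.
\end{proof}

\subsection{Frobenius on Witt vectors of length two}

We use the \v Cech description of Witt vector cohomology that underlies
Stienstra's formal group laws \cite{st}. Let $\underline a$ denote the
Teichm\"uller representative of $a$. For a polynomial $f$ with terms $f_i$ put
$\delta f=\sum_{i<j}f_if_j$. In $W_2$ we have
$\underline f=\sum\underline{f_i}+V(\delta f)$.

On the cone, let $f$ be the homogeneous equation of $C$, and put $g=\delta f$.
For $C=C_{\phi,Q}$, put $f=QG$ and $g=G^2\delta Q+Q^2\delta G$. In this second
case $\underline f$ equals $Vg$ plus the sum of the Teichm\"uller
representatives of the products of a term of $Q$ by a term of $G$.

Let $\mathcal I$ be the ideal sheaf of $f$. Then $H^1(C,W_n\oo)$ is
$H^2(\PP(1,1,2),W_n\mathcal I)$ in the first case, and
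$H^3(\PP^3,W_n\mathcal I)$ in the second. The latter follows from the
Mayer--Vietoris sequence for the quadric and the cubic, whose structure sheaves
have no higher cohomology. A basis of $H$ is given by the classes
$e_u=f/x^u$, where $x^u$ runs over the monomials of degree $\deg f$ that are
divisible by all the variables. Put $\tilde e_u=\underline{f/x^u}$.

Expand the first factor in
$F\tilde e_u=\underline f\cdot\underline{f/x^{2u}}$. A term whose denominator
misses a variable is a coboundary. Hence
\begin{equation}\label{witt}
F\tilde e_u=\sum_v\underline{f_{2u-v}}\,\tilde e_v+V\sum_vc_{vu}e_v,\qquad
c_{vu}=(fg)_{4u-v}.
\end{equation}
For $f=QG$ we use the coordinates \eqref{sympl} and index $u$ by the variable
$x_i$ with $x^u=xyzw\,x_i$. Then $x^{2u-v}=xyzw\,x_i^2/x_j$. This monomial
arises from only one product of terms, so no further carry occurs in
\eqref{witt}. Its coefficient is the coefficient $\phi_{ji}$ of $x_i^2$ in
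$\phi_j$. Thus Frobenius on $H$ is the given operator $\phi$.

For $v=\sum v_ie_i$ put $\tilde v=\sum\underline{v_i}\tilde e_i$. Then
$F\tilde v=\widetilde{\phi v}+Vc(v)$, where the $j$-th coordinate of $c(v)$ is
$\sum_ic_{ji}v_i^4+(\delta\phi_j)(v)$. It follows that
\begin{equation}\label{gamma}
\gamma_n(v)\equiv\sum_{i=0}^{n-1}\phi^{n-1-i}c(\phi^iv)\pmod{\He}.
\end{equation}

Let us compute the $c_{ji}$ for $C_{\phi,Q}$. Write $X=x^2,\dots,W=w^2$, and
$$S=s_xX+s_yY+s_zZ+s_wW,\qquad
E=Y\delta\phi_x+X\delta\phi_y+W\delta\phi_z+Z\delta\phi_w.$$
If $G_i=\partial G/\partial x_i$, then
\begin{align*}
Q\,\delta Q&=S(\delta S+XY+ZW)+(S^2+\delta S+ZW)xy+(S^2+\delta S+XY)zw+Sxyzw,\\
G\,\delta G&=\sum_ix_iG_i(E+G^2+x_i^2G_i^2)+\sum_{i<j<l}x_ix_jx_lG_iG_jG_l.
\end{align*}
Decompose $fg=G^3Q\delta Q+Q^3G\delta G$ over $\kb[X,Y,Z,W]$, using the
squarefree monomials as a basis. The coefficient of $yzw$ is $G^2I_x+Q^2J_x$,
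where
$$
I_x=(\delta S+ZW)\phi_x+SX\phi_y,\qquad
J_x=(S\phi_x+X\phi_y)\phi_z\phi_w+\phi_x(E+Y\phi_x^2).
$$
The other $I_j,J_j$ are obtained by the permutations that preserve $xy+zw$. Now
$c_{ji}$ is the coefficient of $XYZW\,X_i^2$ in $G^2I_j+Q^2J_j$. Denoting
coefficients by subscripts,
\begin{multline}\label{cji}
c_{ji}=\phi_{xi}^2(I_j)_{XZW}+\phi_{yi}^2(I_j)_{YZW}+\phi_{zi}^2(I_j)_{XYZ}
+\phi_{wi}^2(I_j)_{XYW}\\
+s_i^2(J_j)_{XYZW}+(J_j)_{XYX_i^2}+(J_j)_{ZWX_i^2}.
\end{multline}

\subsection{Equations of the strata}

\begin{teor}\label{newton}
Let $C$ be a non-hyperelliptic curve of genus four with 2-rank $r\le1$.
\begin{enumerate}
\item[(a)] If $C=C_{\phi,Q}$ and $r=0$, then $C$ has type $(0,1/4)$ iff
$a_{34}\ne0$, and $C$ is supersingular iff \eqref{ss} holds.
\item[(b)] If $C=C_{\phi,Q}$ and $r=1$, then $C$ has type $(1,1/2)$ iff
$a_{14}a_{44}=a_{34}^2$.
\item[(c)] If $C$ is in family I, translate $t$ so that $\Delta=t$. Then $C$
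has type $(1,1/2)$ iff $R_4=0$.
\item[(d)] If $C$ is in family II, it has type $(1,1/3)$ or $(0,1/4)$.
\end{enumerate}
\end{teor}

\begin{proof}
The conditions in (a) and (b) are invariant under $U_m$ and under scaling of
$Q$. For \eqref{ss} this follows from Proposition \ref{autq}, and for the other
conditions it is immediate. We apply Lemma \ref{slope}(b) with $v=e_{r+1}$. By
\eqref{gamma},
$$
b_1=x_{r+2}(c(e_4))+x_{r+1}(c(e_3))^2,
$$
and, if $r=0$,
$$
b_2=x_3(c(e_4))+x_2(c(e_3))^2+x_1(c(e_2))^4.
$$

Choosing $u_1,u_2,\dots$ successively in $U_m$, we kill the coefficients listed
in the table below. The parameter $t$ and a scaling of $Q$ then make the two
factors of the surviving term of $\Pf$ equal to 1. The last two columns give
coordinates as in \eqref{sympl}. In all cases $\phi_x=0$, and $\beta,\beta'$
are remaining coefficients of $B$.

\begin{center}\small
\begin{tabular}{c|c|l|l|l|l}
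&$r$&condition&killed&$(x,y,z,w)$&$(\phi_y,\phi_z,\phi_w)$\\\hline
1&0&$a_{34}\ne0$&$a_{24},a_{14},a_{13}$&$(x_1,x_2,x_3,x_4+\beta x_2)$&$(X,Y,Z+\beta X)$\\
2&0&$a_{34}=0\ne a_{24}$&$a_{14},a_{12}$&$(x_1,x_3,x_2,x_4+\beta x_3)$&$(Z,X,Y+\beta Z)$\\
3&0&$a_{34}=a_{24}=0$&$a_{13},a_{12}$&$(x_1,x_4,x_2,x_3)$&$(W,X,Z)$\\
4&1&$a_{14}\ne0$&$a_{13},a_{12}$&$(x_2,x_3,x_1+\beta x_3+\beta'x_2,x_4)$&$(X,Z+\beta^2Y+\beta''X,Y)$\\
5&1&$a_{14}=0\ne a_{34}$&$a_{24},a_{23}$&$(x_2,x_1,x_3,x_4+\beta x_1)$&$(Y,X,Z+\beta Y)$
\end{tabular}
\end{center}
Here $\beta''=\beta+\beta'^2$. The terms $\delta\phi_j$ in $c(v)$ do not
contribute to $b_1$ or $b_2$. Indeed $e_4$ is a coordinate vector, $\phi_x=0$,
and $\phi_z$ has a single term in Cases 2 and 3. We have $a_{44}=s_y$ in Case 3
and $a_{44}=s_w$ otherwise. We now apply \eqref{cji}.

\case{Case 1.} We have $I_x=SX^2$, $J_x=X^2Y(Z+\beta X)$ and
$J_y=SXY(Z+\beta X)+\beta X^2Z^2+X^4$. Hence $c_{xz}=0$, and
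$b_1=c_{yw}+c_{xz}^2=s_w^3\ne0$.

\case{Case 2.} We have
\begin{gather*}
I_x=SXZ,\qquad J_x=X^2Z(Y+\beta Z),\qquad J_y=SXZ(Y+\beta Z)+\beta YZ^3+XZ^3,\\
I_z=(\delta S+XY)X+SZ(Y+\beta Z),\qquad J_z=\beta XYZ^2+X^3W.
\end{gather*}
So $c_{xy}=c_{xz}=c_{xw}=c_{zw}=0$, $c_{zy}=s_ys_w$ and $c_{yw}=s_w^3$. Since
$e_3=e_y+\beta e_w$, we get $b_1=0$ and
$$b_2=c_{yw}+c_{zy}^2=s_w^2(s_w+s_y^2).$$
As $s_y=a_{33}+a_{23}^2a_{44}$ and $a_{24}=\Pf=1$, this vanishes iff \eqref{ss}
holds.

\case{Case 3.} We have $I_x=SXW$, $J_x=X^2ZW$, $I_z=(\delta S+XY)X+SZ^2$,
$J_z=X^3W$ and $J_w=Z^4$. So $b_1=c_{zy}+c_{xw}^2=0$ and
$b_2=c_{wy}+c_{zw}^2+c_{xz}^4=s_y^4\ne0$. Equation \eqref{ss} fails in this
case, and (a) is proved.

\case{Case 4.} Both $I_x$ and $J_x$ are divisible by $X^2$, so
$c_{xy}=c_{xz}=0$. Also $J_y=SXY\phi_z+XW\delta\phi_z+X^4$. Hence
$$b_1=c_{yw}=s_w^2(s_w+\beta^2)=a_{44}^2(a_{14}a_{44}+a_{34}^2).$$

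\case{Case 5.} We have $I_x=SXY$, $J_x=X^2Y(Z+\beta Y)$ and
$J_z=\beta XYZ^2+X^3W$. So $b_1=c_{zw}+c_{xz}^2=s_w^2\ne0$.

\medskip
To finish (b), suppose that $r=1$ and $a_{14}=a_{34}=0$. Then $C$ has an
involution by Proposition \ref{autq}. The quotient has genus 1 or 2 and the
cover is ramified, so the Deuring--Shafarevich formula shows that the quotient
has 2-rank zero. Hence $1/2$ is a slope of $C$.

(c) Here $P=t+R'^2$, and $w\mapsto w+R'$ gives $f=w^3+tw+S$, where
$S=R'w^2+R_0+R_2t^2+R_4t^4+R_6t^6$ has only even exponents. The operator $\phi$
fixes $e_1$ and sends $e_0\mapsto e_2\mapsto e_3\mapsto0$. So
$b_1=c_{23}+c_{02}^2$, where $c_{23}$ and $c_{02}$ are the coefficients of
$t^{10}w^3$ and $t^7w^2$ in $f\delta f$. The part of $f\delta f$ that is even
in $t$ and odd in $w$ is $w^3(S^2+\delta S)+t^2w^5$. The part that is odd in
$t$ and even in $w$ is $Stw^4$. Hence $b_1=R_4R_6$, and we know that $R_6\ne0$.

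(d) Take $R'=1$, so that $f=w^3+t(1+A_1w^2)+S$, where $S$ has only even
exponents. The part of $f\delta f$ that is odd in both variables is
$Stw^3(1+A_1w^2)$. Therefore $c_{12}$, the coefficient of $t^7w^3$, equals
$R_6\ne0$.

Put $n=3-r$, and let $v=e_1$ if $r=0$ and $v=e_1+A_1^{-1/2}e_0$ if $r=1$. Then
$\phi^n\Hn=0$, and $\phi^{n-1}v$ is a non-zero multiple of $e_2$. The
coordinate $x_1$ along $e_1$ vanishes on $\phi H$. Its kernel in $\Hn$ is
$\ker\phi^{n-1}$, which is stable under $\gamma_n$. By \eqref{gamma},
$x_1(\gamma_nv)$ is a non-zero multiple of $c_{12}$. So $\gamma_n$ is not
nilpotent, and $1/(4-r)$ is a slope by Lemma \ref{slope}(a).
\end{proof}

We can now split the masses of Propositions \ref{massq} and \ref{cone}. Take
$a_{44}=1$. Each of the conditions $a_{34}=0$ and $a_{14}=a_{34}^2$ selects
$q^2-1$ of the $q^3-1$ vectors $(a_{14},a_{24},a_{34})$. The mass of \eqref{ss}
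was found in Proposition \ref{autq}, and in (c) the coefficient $R_4$ is free.
We obtain:
\begin{equation}\label{low}
\begin{array}{c|ccccc}
&(1,1/3)&(1,1/2)&(0,1/4)&(0,1/3)&(0,1/2)\\\hline
C_{\phi,Q}&q^4(q-1)^2&q^2(q-1)(q^2-1)&q^5-q^4&q^4-q^3&q^3-q^2\\
\text{I}&q^3(q-1)^2&q^3(q-1)&0&0&0\\
\text{II}&q^5-q^4&0&q^4&0&0
\end{array}
\end{equation}
The theorem also locates the automorphisms with $r\le1$. A reflection in $U_m$
gives type $(1,1/2)$ or $(0,1/3)$, and the other involutions with $r=0$ give
supersingular curves. The curves \eqref{mu3} with $c=0$ have type $(1,1/2)$.
The curves of family II with $r=0$ have type $(0,1/4)$.

\section{Number of curves of genus four}\label{sec:4}

We first need the hyperelliptic curves. Their count follows the method of Nart
and Sadornil \cite{ns}, and their isomorphism classes in genus four were
studied by Demirbas \cite{de}. We claim no novelty for this part, and include
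it because we need the distribution by Newton polygon.

\begin{prop}\label{hyp}
For the hyperelliptic curves of genus four, the mass $\rho$ and the number of
$k$-isomorphism classes are:
\begin{center}
\begin{tabular}{c|l|l}
&$\rho$&isomorphism classes\\\hline
ordinary&$q^7-q^6+q^3-q^2$&$2\rho+q(q-1)^2(q-2)+[4(q-1)]_3$\\
2-rank three&$q^2(q-1)^2(q^2+1)$&$2\rho+[4(q-1)^2]_3$\\
2-rank two&$2q^3(q-1)^2$&$2\rho+q(q-1)(3q-4)$\\
$(1,1/3)$&$q^4-q^3$&$2\rho$\\
$(1,1/2)$&$q^4-q^3$&$2\rho$\\
$(0,1/4)$&$0$&$0$\\
$(0,1/3)$&$q^3-q^2$&$2\rho$\\
supersingular&$q^2$&$2\rho+2q(q-1)+[4q]_3+[12]_9$
\end{tabular}
\end{center}
\end{prop}

\begin{proof}
A curve $y^2+y=p(x)$, reduced so as to have poles of odd orders $2m_a-1$,
defines a divisor $D=\sum m_aa$ of degree 5 on $\PP^1$. Its 2-rank is the
number of geometric poles minus one. There are $2\mathrm u(D)$ Artin--Schreier
classes with divisor $D$, where $\mathrm u(D)=|\oo_D^*|$. So the mass is
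$\sum\mathrm u(D)/|\PGL_2(k)|$, and the total mass is $q^7$. If $D$ is not
reduced, it has a distinguished rational point, which we put at infinity. By
Lemma \ref{pol}(c), the masses are:
$$
\begin{array}{c|cccc}
\text{multiplicities}&(5)&(4,1)\text{ or }(3,2)&(3,1,1)\text{ or }(2,2,1)&(2,1,1,1)\\\hline
\text{mass of each}&q^3&q^3(q-1)&q^3(q-1)^2&q^2(q-1)^2(q^2+1)
\end{array}
$$

For type $(5)$ write $p=c_9x^9+c_7x^7+\cdots$. The first slope is $1/3$ if
$c_7\ne0$ \cite{sz}, and the curve is supersingular if $c_7=0$ \cite{gv}.

By \cite[Theorem 1.2]{ep}, the module $M/2M$ is the direct sum of the
corresponding modules of the curves defined by the separate polar parts of $p$.
For $(4,1)$ this is a hyperelliptic curve of genus three and 2-rank zero, whose
first slope is $1/3$ \cite{sz}. For $(3,2)$ these are supersingular curves of
genus two and one. In both cases $\phi^2\Hn=0$. Lemma \ref{slope}(a) gives the
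types $(1,1/3)$ and $(1,1/2)$, respectively.

We count the $\PGL_2(k)$-orbits of Artin--Schreier classes by Burnside's
formula. The identity gives $2\rho$.

The map $x\mapsto x+1$ has centralizer of order $q$. For a fixed class, $D$ is
$m_\infty\infty$ plus the pull-back of a divisor $D'$ on the affine
$(x^2+x)$-line, and there are $\mathrm u(D')$ finite polar parts. The odd
polynomial part $p_\infty$ must be such that $p_\infty(x+1)+p_\infty(x)$ is
Artin--Schreier trivial. This forces $c_7=0$, and imposes a trace condition on
$c_1$. For $m_\infty\ge3$ it also leaves two values of $c_3$. So there are
$q/2-1$, $q(q-1)$, $q^2(q-1)$ polynomials for $m_\infty=1,3,5$. There are two
choices of constant term. The contributions are $q(q-1)^2(q-2)$ for $r=4$,
$q(q-1)(q-2)+2q(q-1)^2$ for $r=2$, and $2q(q-1)$ for the supersingular curves.

For an element of odd order $n$ we can choose $p$ invariant. Then $n$ divides
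the order of the pole at any fixed point that is a pole. Up to constants and
coordinates, the possibilities are:
\begin{itemize}
\item $n=3$ and $p=ax^3+b/(x^3+c)$, contributing $[4(q-1)^2]_3$;
\item $n=3$ and $p=c_9x^9+c_3x^3$, contributing $[4q]_3$;
\item $n=9$ and $p=c_9x^9$, contributing $[12]_9$;
\item $n=5$ and $D$ a free orbit, contributing $4(q-1)$ if $5\mid q^2-1$, that
is, if $q\equiv1\pmod3$.\qedhere
\end{itemize}
\end{proof}

Propositions \ref{massq}, \ref{cone}, \ref{hyp} and table \eqref{low} give all
the non-ordinary masses. The ordinary one follows from \eqref{bfp}.

\begin{teor}\label{mass}
For $q$ a power of two, the Newton strata of $\mm_4$ and of its
non-hyperelliptic locus $\mm_4^{\rm nh}$ have the following numbers of
$\F_q$-rational points:
\begin{center}
\begin{tabular}{c|l|l}
&$\mm_4^{\rm nh}$&$\mm_4$\\\hline
ordinary&$q^9-q^7-q^6+q^5$&$q^9-2q^6+q^5+q^3-q^2$\\
2-rank three&$q^8-2q^6+q^4$&$q^8-q^6-2q^5+3q^4-2q^3+q^2$\\
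2-rank two&$q^7+q^6-3q^5+q^3$&$q^7+q^6-q^5-4q^4+3q^3$\\
$(1,1/3)$&$q^6-2q^4+q^3$&$q^6-q^4$\\
$(1,1/2)$&$q^5-2q^3+q^2$&$q^5+q^4-3q^3+q^2$\\
$(0,1/4)$&$q^5$&$q^5$\\
$(0,1/3)$&$q^4-q^3$&$q^4-q^2$\\
supersingular&$q^3-q^2$&$q^3$
\end{tabular}
\end{center}
\end{teor}

Now add the contributions of Propositions \ref{autq} and \ref{cone}, located as
at the end of Section \ref{sec:3}.

\begin{teor}\label{total}
For $q$ a power of two, the number of $\F_q$-isomorphism classes of
non-hyperelliptic curves of genus four over $\F_q$ is
$$
q^9+q^8+q^5-2q^4+2q^3-q^2-3q+6+[4q^3-6]_3+[4q+8]_5.
$$
The numbers for the individual Newton polygons are:
\begin{center}
\begin{tabular}{|c|l|}\hline
ordinary&$q^9-q^7-q^4+4q^3-5q^2+6-[4]_3$\\\hline
2-rank three&$q^8-2q^6+q^5-2q^4+3q^3-3q+2+[2(q-1)^3]_3$\\\hline
2-rank two&$q^7+q^6-2q^5+q^4-4q^3+5q^2-2+[2q(q-1)(q+2)]_3$\\\hline
$(1,1/3)$&$q^6-2q^4+q^3$\\\hline
$(1,1/2)$&$q^5+q^4-4q^3+2q^2+[2q(q-1)]_3$\\\hline
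$(0,1/4)$&$q^5+[2q^2]_3+[4q+8]_5$\\\hline
$(0,1/3)$&$q^4-q^2$\\\hline
supersingular&$2q^3-2q^2$\\\hline
\end{tabular}
\end{center}
\end{teor}

Together with Proposition \ref{hyp}, this counts all curves of genus four with
each Newton polygon. In particular:

\begin{cor}
The number of $\F_q$-isomorphism classes of curves of genus four over $\F_q$ is
$$
q^9+q^8+2q^7+q^5-q^4+q^3-q^2-3q+6+[4q^3+4q^2-6]_3+[4q+8]_5+[12]_9.
$$
\end{cor}

For $q=2$ the eight entries of Theorem \ref{total} are
$386,148,130,40,24,32,12,8$. Their sum is $780$, and Proposition \ref{hyp}
gives $264$ hyperelliptic curves. Both totals agree with the census of Xarles
\cite{xa}, which was not used in the proofs.

Finally, we sharpen the description of the supersingular locus given in
\cite{dr}.

\begin{cor}
Every Newton stratum of $\mm_4\otimes\overline{\F}_2$ is irreducible. Every
non-hyperelliptic supersingular curve of genus four in characteristic two has
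an automorphism group of order two, and the quotient has genus two.
\end{cor}

\begin{proof}
In the order of the tables, the Newton strata of the smooth stack
$\mathcal A_4$ have pure codimension $c=0,1,2,3,4,4,5,6$ \cite{oo2}. So every
component of the corresponding stratum of $\mm_4$ has dimension at least $9-c$.
By Theorem \ref{mass}, its number of points is a monic polynomial in $q$ of
degree $9-c$. The Lang--Weil estimates show that there is exactly one
component.

A non-hyperelliptic supersingular curve satisfies \eqref{ss}, so $a_{24}\ne0$.
The proof of Proposition \ref{autq}, which for $r=0$ is valid over any
algebraically closed field of characteristic two, shows that its only
non-trivial automorphism is an involution $\sigma$ with $\sigma+1$ of rank two.
On regular differentials, $\sigma+1$ factors through the trace to the quotient.
Hence the quotient has genus at least two, and exactly two by the Hurwitz
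formula.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{bfp} J. Bergstr\"om, C. Faber, S. Payne, \emph{Polynomial point counts
and odd cohomology vanishing on moduli spaces of stable curves}, Ann. of Math.
199 (2024); arXiv:2206.07759.

\bibitem{de} Y. Demirbas, \emph{Hyperelliptic curves of genus 3 and 4 in
characteristic 2}, preprint.

\bibitem{dr} D. Dragutinovi\'c, \emph{Supersingular curves of genus four in
characteristic two}, arXiv:2301.12897.

\bibitem{ep} A. Elkin, R. Pries, \emph{Ekedahl--Oort strata of hyperelliptic
curves in characteristic 2}, Algebra Number Theory 7 (2013), 507--532.

\bibitem{vdg} G. van der Geer, \emph{Curves over finite fields and moduli
spaces}, arXiv:2112.08704.

\bibitem{gv} G. van der Geer, M. van der Vlugt, \emph{Reed--Muller codes and
supersingular curves I}, Compositio Math. 84 (1992), 333--367.

\bibitem{nr} E. Nart, C. Ritzenthaler, \emph{Non-hyperelliptic curves of genus
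three over finite fields of characteristic two}, J. Number Theory 116 (2006),
443--473; arXiv:math/0312366.

\bibitem{ns} E. Nart, D. Sadornil, \emph{Hyperelliptic curves of genus three
over finite fields of even characteristic}, Finite Fields Appl. 10 (2004),
198--220.

\bibitem{oo1} F. Oort, \emph{Newton polygons and formal groups: conjectures by
Manin and Grothendieck}, Ann. of Math. 152 (2000), 183--206.

\bibitem{oo2} F. Oort, \emph{Newton polygon strata in the moduli space of
abelian varieties}, in Moduli of abelian varieties, Progr. Math. 195,
Birkh\"auser, 2001, 417--440.

\bibitem{sz} J. Scholten, H. J. Zhu, \emph{Hyperelliptic curves in
characteristic 2}, Int. Math. Res. Not. 2002, 905--917.

\bibitem{st} J. Stienstra, \emph{Formal group laws arising from algebraic
varieties}, Amer. J. Math. 109 (1987), 907--925.

\bibitem{sv} K.-O. St\"ohr, J. F. Voloch, \emph{A formula for the Cartier
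operator on plane algebraic curves}, J. Reine Angew. Math. 377 (1987), 49--64.

\bibitem{wa} C. T. C. Wall, \emph{Quartic curves in characteristic 2}, Math.
Proc. Cambridge Philos. Soc. 117 (1995), 393--414.

\bibitem{xa} X. Xarles, \emph{A census of all genus 4 curves over the field
with 2 elements}, arXiv:2007.07822.

\end{thebibliography}
\end{document}
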